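\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B_2}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fields}{\mathbf{Fields}_1}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Strong Suslin reciprocity law and Galois descent in weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of V.~Bolbachan, conjectured by A.~Goncharov: function fields of curves carry a unique functorial family of lifted reciprocity maps. The value on $f_1\wedge f_2\wedge f_3$ is given by a direct formula. We take the trace of $f_1\wedge f_2$ along $f_3$, write it modulo constants as the boundary of a Galois invariant element of the pre-Bloch group, and evaluate this element at $0$ and $\infty$. The proof needs neither norm maps on lifted reciprocity maps, nor complexes of weight four, nor resolution of singularities.
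\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All exterior powers and pre-Bloch groups below have rational coefficients. We fix an algebraically closed field $k$ of characteristic zero.

Three non-zero rational functions on a smooth projective curve over $k$ have a total residue, which lies in $\Lambda^2k^\times$. By the reciprocity law of A.~Suslin \cite{Sus79}, it is the boundary of some element of the pre-Bloch group $\B(k)$. Motivated by the Chow dilogarithm, A.~Goncharov \cite[Conjecture 6.2]{Gon05} conjectured that there is a canonical such element, and he constructed it for the projective line and for elliptic curves. D.~Rudenko \cite{Rud} showed that the total residue is homotopic to zero on any curve, which left functoriality open. V.~Bolbachan proved the full conjecture in \cite{Bol23} and extended it to higher weights in \cite{Bol24}.

The proof in \cite{Bol23} chooses a map from the curve to $\PP^1$ and carries Goncharov's solution up along it by means of a norm map. The norm map is built from the polylogarithmic complex of weight four, an exact sequence from \cite{Rud}, and a Parshin-type law proved by resolution of singularities. One must then show that it is independent of a generator of the field extension, that it is transitive, and that the outcome is independent of the map to $\PP^1$.

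Our starting point is that no map to $\PP^1$ has to be chosen, since the third function is one. Using it as the coordinate, we are left with a question about the other two functions, and this question is answered by Galois descent in weight two. The resulting formula is visibly functorial. The one substantial thing to check is that it is multiplicative in the third function.

\subsection{Definitions}\label{sec:def}
Let $F\supset k$ be a field. The \emph{pre-Bloch group} $\B(F)$ is the vector space spanned by symbols $\{x\}$, $x\in\PP^1(F)$, subject to $\{0\}=\{1\}=\{\infty\}=0$ and to the five-term relations
$$\sum_{i=1}^5(-1)^i\{r(x_1,\dots,\widehat{x_i},\dots,x_5)\}=0,$$
where the $x_i\in\PP^1(F)$ are distinct and $r$ is the cross-ratio. These relations imply $\{1-x\}=\{1/x\}=-\{x\}$, see \cite[\S1]{Sus91}. The differential $\delta\colon\B(F)\to\Lambda^2F^\times$ sends $\{x\}$ to $x\wedge(1-x)$.

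Let $\nu$ be a discrete valuation of $F$, trivial on $k$, with residue field $\overline F_\nu$. We write $x(\nu)\in\PP^1(\overline F_\nu)$ for the value of $x$ at $\nu$, and
$$(x_1,x_2)_\nu=(-1)^{\nu(x_1)\nu(x_2)}\bigl(x_2^{\nu(x_1)}/x_1^{\nu(x_2)}\bigr)(\nu)$$
for the tame symbol. Two standard linear maps are attached to $\nu$, see \cite{Gon95}. The \emph{specialisation} $\B(F)\to\B(\overline F_\nu)$, $\beta\mapsto\beta(\nu)$, sends $\{x\}$ to $\{x(\nu)\}$. The \emph{residue} $\partial_\nu\colon\Lambda^3F^\times\to\Lambda^2\overline F_\nu^\times$ is determined by
\begin{equation}\label{eq:residue}
\partial_\nu(x_1\wedge x_2\wedge v)=(x_1,x_2)_\nu\wedge v(\nu)\qquad\text{whenever }\nu(v)=0.
\end{equation}
For $\beta\in\B(F)$ and $g\in F^\times$ it follows that
\begin{equation}\label{eq:chain}
\partial_\nu(\delta\beta\wedge g)=\nu(g)\,\delta(\beta(\nu)).
\end{equation}

Let $\Fields$ be the category of function fields of curves over $k$, with $k$-embeddings as morphisms. For $F\in\Fields$ we put
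$$\Res=\sum_\nu\partial_\nu\colon\Lambda^3F^\times\to\Lambda^2k^\times,\qquad
\beta(\dv g)=\sum_\nu\nu(g)\,\beta(\nu)\in\B(k),$$
where $\nu$ runs over the points of the smooth projective model of $F$. Passing to an extension of degree $n$ multiplies both expressions by $n$, because the ramification indices over any point add up to $n$.

Apart from this standard material, we quote two classical facts about tame symbols.

\begin{itemize}
\item[(W)] \emph{Weil reciprocity.} For $F\in\Fields$ and $f,g\in F^\times$ one has $\prod_\nu(f,g)_\nu=1$. Hence $\Res(f\wedge g\wedge\lambda)=0$ for $\lambda\in k^\times$.
\item[(S)] Let $s,t$ be non-zero rational functions on a normal projective surface $Y$ over $k$. For an irreducible curve $C\subset Y$ with valuation $\nu_C$, take the divisor of $(s,t)_{\nu_C}$ on the normalisation of $C$ and push it forward to $Y$. Then the sum of these zero-cycles over all $C$ is the zero cycle.
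\end{itemize}
For (S) see \cite{Kat} or \cite[\S8.1]{GS}. At a smooth point of $Y$, unique factorisation reduces it to the symmetry of the intersection number of two curves.

\subsection{Lifted reciprocity maps}
The following is the definition of \cite{Bol23}, with its commutative diagram written out and its signs retained.

\begin{definition}\label{def:lrm}
Let $F\in\Fields$. A linear map $h\colon\Lambda^3F^\times\to\B(k)$ is a \emph{lifted reciprocity map} if
\begin{enumerate}
\item[(i)] $h(\delta\beta\wedge g)=-\beta(\dv g)$ for all $\beta\in\B(F)$ and $g\in F^\times$;
\item[(ii)] $\delta\circ h=-\Res$;
\item[(iii)] $h$ vanishes on $k^\times\wedge\Lambda^2F^\times$.
\end{enumerate}
\end{definition}

\subsection{Main results}

\begin{theorem}[V.~Bolbachan]\label{th:main}
There is exactly one family of lifted reciprocity maps $\HH_F$, $F\in\Fields$, such that
$$\HH_{F_1}=\frac1{\deg j}\,\HH_{F_2}\circ j_*$$
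for every embedding $j\colon F_1\hookrightarrow F_2$.
\end{theorem}

The proof produces the following formula. Here $K$ is an algebraic closure of $k(t)$, and $G=\Gal(K/k(t))$.

\begin{theorem}\label{th:formula}
Let $F\in\Fields$ and $f_1,f_2,f_3\in F^\times$, with $f_3\notin k$. There is $c\in\B(K)^G$ such that
$$\delta c\equiv\sum_{\sigma}\sigma(f_1)\wedge\sigma(f_2)\pmod{k^\times\wedge K^\times},$$
where $\sigma$ runs over the $k$-embeddings $F\to K$ with $\sigma(f_3)=t$. For any such $c$,
$$\HH_F(f_1\wedge f_2\wedge f_3)=c(\infty)-c(0).$$
\end{theorem}

The elements $c(0),c(\infty)\in\B(k)$ are the specialisations of $c$ at places of $K$ above $t=0$ and $t=\infty$. The choice of these places does not matter, since $G$ permutes the places above a given point transitively.

\begin{remark}
In \cite{Bol23} the expression of the Chow dilogarithm through the Bloch--Wigner dilogarithm is deduced from the statement of Theorem \ref{th:main}, so that deduction applies unchanged. We do not revisit the other application given there, the reciprocity law for four functions on a surface.
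\end{remark}

\subsection{The outline of the paper}
Section \ref{sec:prel} contains two known results, with full proofs. The first is the case of the projective line \cite[Theorem 6.5]{Gon05}. It rests on a lemma going back to \cite{DP}, which we prove by an induction on the degree as in \cite[Chapter II]{Zag}. The second is Galois descent in weight two. It could be deduced from \cite{Sus91} and transfers in $K$-theory. We argue directly with the degree filtration of J.~Milnor and J.~Tate \cite{Mil,BT}, which was applied to polylogarithmic complexes in \cite{Rud,Bol23}.

Section \ref{sec:pairing} is the new part. There we define a pairing $\langle a,g\rangle$ between $a\in\Lambda^2F^\times$ and $g\in F^\times$, and show that it is multiplicative in $g$. Two of its devices are borrowed. The averaging in Lemma \ref{lem:vanish} is the uniqueness argument of \cite{Bol23}, one weight lower. The use of an auxiliary parameter to prove multiplicativity is familiar from computations with cubical cycles \cite{Tot,GMS}. Both theorems are deduced in Section \ref{sec:proofs}.

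\subsection{Conventions}
As the coefficients are rational, a field extension induces injections on exterior powers, and we regard these as inclusions. For $a,a'\in\Lambda^2L^\times$ we write $a\equiv a'$ if $a-a'\in k^\times\wedge L^\times$.

If $F/E$ is a finite extension and $K$ is an algebraic closure of $E$, then $\Tr_{F/E}$ denotes $\sum_\sigma\sigma_*$, the sum over all $E$-embeddings $\sigma\colon F\to K$. It maps $\Lambda^2F^\times$ and $\B(F)$ to the Galois invariants of $\Lambda^2K^\times$ and $\B(K)$.

\section{Preliminary results}\label{sec:prel}

\subsection{The projective line}
Let $K\supset k$ be algebraically closed. Define a linear map $\ell\colon\Lambda^3K(y)^\times\to\B(K)$ by requiring that it vanish on wedges with a factor in $K^\times$ and that
$$\ell\bigl((y-\alpha_1)\wedge(y-\alpha_2)\wedge(y-\alpha_3)\bigr)=\Bigl\{\frac{\alpha_3-\alpha_1}{\alpha_2-\alpha_1}\Bigr\}$$
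for distinct $\alpha_i\in K$. The right side is alternating because $\{1-x\}=\{1/x\}=-\{x\}$.

\begin{proposition}\label{prop:line}
We have $\ell(\delta\beta\wedge g)=\beta(\dv g)$ for all $\beta\in\B(K(y))$ and $g\in K(y)^\times$. Moreover, $\delta\circ\ell=\Res$.
\end{proposition}

\begin{lemma}\label{lem:linear}
The space $\B(K(y))$ is spanned by constant symbols and by the symbols $\{(y-\alpha_1)/(\alpha_2-\alpha_1)\}$ with $\alpha_1\ne\alpha_2$ in $K$.
\end{lemma}

\begin{proof}
Let $\phi\in K(y)$ have degree $n\ge1$ as a self-map of $\PP^1$. For $i=0,1,\infty$ choose a point $z_i$ with $\phi(z_i)=i$, and let $\mu$ be the function of degree one with $\mu(z_i)=i$. If $n\ge2$, the five-term relation for $0,1,\infty,\mu,\phi$ expresses $\{\phi\}$ through the symbols of
$$\mu,\qquad\frac\phi\mu,\qquad\frac{1-\phi}{1-\mu},\qquad\frac{1-\phi^{-1}}{1-\mu^{-1}}.$$
In each fraction a zero and a pole cancel, so it has degree $n-1$. We may therefore assume $n=1$.

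Then $\phi$ is a cross-ratio of $y,z_0,z_1,z_\infty$. If some $z_i$ equals $\infty$, then $\pm\{\phi\}$ has the required form. Otherwise the five-term relation for $y,z_0,z_1,z_\infty,\infty$ expresses $\{\phi\}$ through three such symbols and a constant one.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:line}]
Both sides of the first formula vanish if $\beta$ or $g$ is constant. By the lemma it remains to take $\beta=\{(y-\alpha_1)/(\alpha_2-\alpha_1)\}$ and $g=y-\alpha_3$. In this case
\begin{equation}\label{eq:linear}
\delta\beta\in(y-\alpha_1)\wedge(y-\alpha_2)+K^\times\wedge K(y)^\times,
\end{equation}
so both sides equal $\{(\alpha_3-\alpha_1)/(\alpha_2-\alpha_1)\}$.

By \eqref{eq:linear}, the space $\Lambda^3K(y)^\times$ is spanned by the elements $\delta\beta\wedge g$ and by wedges with a constant factor. The second formula holds on the former by \eqref{eq:chain} and the first formula, and on the latter by (W).
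\end{proof}

\subsection{Galois descent in weight two}

\begin{proposition}\label{prop:descent}
Let $E\supset k$ be a field with algebraic closure $K$, and let $G=\Gal(K/E)$.
\begin{enumerate}
\item[(i)] We have $(\Lambda^2K^\times)^G=\Lambda^2E^\times+\delta(\B(K)^G)$.
\item[(ii)] If $c\in\B(K)^G$ and $\delta c\in\Lambda^2E^\times$, then $c$ lies in the image of $\B(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The letters $p,q$ denote monic irreducible polynomials in $E[y]$. We write $\nu_q$, $\partial_q$ and $E_q=E[y]/(q)$ for the corresponding valuation, residue and residue field, and $\Tr_q$ for $\Tr_{E_q/E}$. By the primitive element theorem, any invariant element of $\Lambda^2K^\times$ or $\B(K)$ is the image of an element $x$ defined over some $E_p\hookrightarrow K$. It then equals $\Tr_p(x/\deg p)$.

(i) It suffices to show that the right side contains the image of each $\Tr_p$. We use induction on $\deg p$. The space $\Lambda^2E_p^\times$ is spanned by the residues $\partial_pb$, where $b=p\wedge A\wedge B$ and $A,B$ are non-zero polynomials of degree less than $\deg p$. Grouping the points of $\PP^1(K)$ into $G$-orbits, we get from Proposition \ref{prop:line}
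$$\delta\ell(b)=\partial_\infty b+\Tr_p\partial_pb+\sum_{\deg q<\deg p}\Tr_q\partial_qb .$$
Here $\ell(b)$ is invariant and $\partial_\infty b\in\Lambda^2E^\times$, so the claim follows.

(ii) Call a pair $(b,(\beta_q))\in\Lambda^3E(y)^\times\oplus\bigoplus_q\B(E_q)$ \emph{balanced} if $\partial_qb=\delta\beta_q$ for all $q$. We shall prove that for every balanced pair
\begin{equation}\label{eq:claim}
\ell(b)-\sum_q\Tr_q\beta_q\quad\text{lies in the image of }\B(E).
\end{equation}
This gives (ii). Indeed, by the first paragraph $c=\Tr_p\beta$ with $\delta\beta\in\Lambda^2E^\times$. The pair with $b=p\wedge\delta\beta$, $\beta_p=\beta$ and all other $\beta_q=0$ is balanced, and $\ell(b)=0$.

For $\phi,w\in E(y)^\times$ put
$$[\phi,w]=\Bigl(\delta\{\phi\}\wedge w,\ \bigl(\nu_q(w)\{\phi(\nu_q)\}\bigr)_q\Bigr).$$
This pair is balanced by \eqref{eq:chain}. It satisfies \eqref{eq:claim}, since by Proposition \ref{prop:line} the difference in question is $\nu_\infty(w)\{\phi(\infty)\}$. So we are free to modify a balanced pair by multiples of the pairs $[\phi,w]$.

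Let $P_d\subset E(y)^\times\otimes\mathbb Q$ be the span of the non-zero polynomials of degree at most $d$. Choose $d$ such that $b\in\Lambda^3P_d$ and $\beta_q=0$ for $\deg q>d$. If $d=0$, then \eqref{eq:claim} is clear. If $d\ge1$, the following three steps lower $d$.

\emph{Step 1.} For distinct $p,q$ of degree $d$ we have
$$\delta\{p/q\}=(p/q)\wedge(q-p)-p\wedge q,\qquad\deg(q-p)<d.$$
Using the pairs $[p/q,w]$, with $w$ a polynomial of degree at most $d$, we remove from $b$ first the terms with three irreducible factors of degree $d$, and then those with two. Now
\begin{equation}\label{eq:shape}
b\in\sum_{\deg p=d}p\wedge a_p+\Lambda^3P_{d-1},\qquad a_p\in\Lambda^2P_{d-1}.
\end{equation}

\emph{Step 2.} Let $\deg p=d$. Every element of $E_p$ is represented by a polynomial $A$ of degree less than $d$. Using the pairs $[A,p]$ we make $\beta_p=0$ for all such $p$, keeping the shape \eqref{eq:shape}. As the pair is balanced, $a_p$ now maps to zero in $\Lambda^2E_p^\times$.

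\emph{Step 3.} The kernel of $P_{d-1}\to E_p^\times\otimes\mathbb Q$ is spanned by the fractions $\phi=AB/R\ne1$, where $A,B,R$ are non-zero polynomials of degree less than $d$ and $p$ divides $R-AB$. Indeed, modulo these fractions, taking the representative of degree less than $d$ is an inverse homomorphism. Hence $a_p$ is a linear combination of wedges $\phi\wedge w$, with $w$ a polynomial of degree less than $d$. Write $R-AB=pQ$. Then $\deg Q<d$ and $1-\phi=pQ/R$, so
$$\delta\{\phi\}\wedge w\in-p\wedge\phi\wedge w+\Lambda^3P_{d-1}.$$
Also $\nu_q(w)=0$ for $\deg q\ge d$. Using the pairs $[\phi,w]$ we therefore make all $a_p$ zero, and $d$ can be replaced by $d-1$.
\end{proof}

\section{The pairing}\label{sec:pairing}

\subsection{The definition of $\langle a,g\rangle$}
From now on $E=k(t)$, the field $K$ is its algebraic closure, and $G=\Gal(K/E)$.

\begin{lemma}\label{lem:primitive}
For $a\in(\Lambda^2K^\times)^G$ there is $c\in\B(K)^G$ with $\delta c\equiv a$. The element $c(0)-c(\infty)$ is the same for all such $c$.
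\end{lemma}

\begin{proof}
By Proposition \ref{prop:descent}(i) it is enough to find $c$ when $a\in\Lambda^2E^\times$. Formula \eqref{eq:linear}, taken over $k$, does this.

Now suppose that $c$ is invariant and $\delta c\equiv0$. Averaging over $G$ turns $\lambda\wedge x$, where $\lambda\in k^\times$ and $x\in K^\times$, into a rational multiple of $\lambda\wedge N_{E(x)/E}(x)$. Hence $\delta c\in k^\times\wedge E^\times$. By Proposition \ref{prop:descent}(ii), $c$ is the image of some $\beta\in\B(k(t))$. Proposition \ref{prop:line} over $k$ gives
$$c(0)-c(\infty)=\beta(\dv t)=\ell(\delta\beta\wedge t)=0,$$
which proves the second statement.
\end{proof}

\begin{definition}\label{def:pairing}
Let $F\in\Fields$, $a\in\Lambda^2F^\times$ and $g\in F\setminus k$. Regard $F$ as a finite extension of $E$ by $t\mapsto g$. Choose $c\in\B(K)^G$ with $\delta c\equiv\Tr_{F/E}(a)$, and put
$$\langle a,g\rangle=c(0)-c(\infty)\in\B(k).$$
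For $g\in k^\times$ put $\langle a,g\rangle=0$.
\end{definition}

By Lemma \ref{lem:primitive} this is well defined and linear in $a$. The second argument is an actual function, not an element of $F^\times\otimes\mathbb Q$.

\subsection{Properties of the pairing}\label{sec:properties}

\begin{proposition}\label{prop:properties}
Let $F\in\Fields$, $a\in\Lambda^2F^\times$ and $f,g\in F^\times$. Then:
\begin{enumerate}
\item[(a)] $\langle j_*a,j(g)\rangle=\deg j\cdot\langle a,g\rangle$ for any embedding $j\colon F\hookrightarrow F'$ in $\Fields$;
\item[(b)] $\langle a,g\rangle=0$ if $a\equiv0$;
\item[(c)] $\langle\delta\beta,g\rangle=\beta(\dv g)$ for $\beta\in\B(F)$;
\item[(d)] $\langle f\wedge g,g\rangle=0$;
\item[(e)] $\delta\langle a,g\rangle=\Res(a\wedge g)$;
\item[(f)] $\langle a,\lambda g^n\rangle=n\langle a,g\rangle$ for $\lambda\in k^\times$ and $n\in\mathbb Z$.
\end{enumerate}
\end{proposition}

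The last two items, and later the uniqueness in Theorem \ref{th:main}, come from the following lemma.

\begin{lemma}\label{lem:vanish}
Let $V$ be a rational vector space. Suppose that for each finite extension $F/E$ we have a linear map $\varphi_F\colon\Lambda^2F^\times\to V$ vanishing on $k^\times\wedge F^\times$ and on $\delta\B(F)$. Suppose also that $\varphi_{F'}\circ j_*=\deg j\cdot\varphi_F$ for each $E$-embedding $j\colon F\hookrightarrow F'$. Then all $\varphi_F$ are zero.
\end{lemma}

\begin{proof}
The maps $\varphi_F/[F:E]$, for $F\subset K$, glue to a $G$-invariant map $\varphi\colon\Lambda^2K^\times\to V$ that vanishes on $k^\times\wedge K^\times$ and on $\delta\B(K)$. Thus $\varphi_F(a)=\varphi(\Tr_{F/E}a)$, which is zero by Lemma \ref{lem:primitive}.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:properties}]
For constant $g$, item (e) is (W) and the others are trivial. So we may assume that $F$ is a finite extension of $E$ and $g=t$.

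(a) Each $E$-embedding $F\to K$ has $\deg j$ extensions to $F'$.

(b) Take $c=0$.

(c) Take $c=\Tr_{F/E}\beta$, and fix a place of $K$ above $t=0$. Its pullback under an $E$-embedding $F\to K$ is a zero $\nu$ of $g$, and each zero $\nu$ arises from exactly $\nu(g)$ embeddings. So $c(0)=\sum_{\nu(g)>0}\nu(g)\beta(\nu)$. The same argument at $t=\infty$ accounts for the poles.

(d) We have $\Tr_{F/E}(f\wedge t)=N_{F/E}(f)\wedge t$. Modulo $k^\times\wedge E^\times$ this is a combination of the wedges $(t-\alpha)\wedge t\equiv-\delta\{t/\alpha\}$, $\alpha\in k^\times$. The symbol $\{t/\alpha\}$ specialises to zero at both $0$ and $\infty$.

(e), (f) Apply Lemma \ref{lem:vanish} to the maps
$$a\mapsto\delta\langle a,t\rangle-\Res(a\wedge t)\qquad\text{and}\qquad a\mapsto\langle a,\lambda t^n\rangle-n\langle a,t\rangle .$$
Its hypotheses follow from (a)--(c), together with (W), \eqref{eq:chain} and the behaviour of $\Res$ under extensions.
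\end{proof}

\subsection{Multiplicativity}

\begin{proposition}\label{prop:mult}
For $F\in\Fields$, $a\in\Lambda^2F^\times$ and $f,g\in F^\times$ we have
$$\langle a,fg\rangle=\langle a,f\rangle+\langle a,g\rangle .$$
\end{proposition}

The idea is that the two elements $s$ and $f(g-s)$ of $F(s)$ have the tame symbols
\begin{equation}\label{eq:three}
fg\ \text{ at } s=0,\qquad g^{-1}\ \text{ at } s=g,\qquad f^{-1}\ \text{ at } s=\infty,
\end{equation}
and are units at all other points of the projective line over $F$. We shall pair these symbols with $a$ and use (S) to see that the sum is zero.

\begin{proof}
By Proposition \ref{prop:properties}(f) we may assume $f\notin k$. Let $X$ be the smooth projective model of $F$. Writing functions as a unit times a power of a fixed uniformiser, we see that
\begin{equation}\label{eq:unit}
\text{for each $z\in X(k)$, $a$ is a combination of wedges $v\wedge v'$ with $v$ a unit at $z$.}
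\end{equation}

\emph{Step 1: a sum of conjugates of $a$ is a boundary.}
Let $s,t$ be independent variables, and let $\Omega$ be an algebraic closure of $k(s,t)$. On the curve $X_\Omega$ consider the function
$$u=f(g-s)-t.$$
Proposition \ref{prop:properties}(e), applied over the ground field $\Omega$, shows that $\Res(a\wedge u)=\delta c$ for some $c\in\B(\Omega)$.

Let us compute this total residue. By \eqref{eq:residue} and \eqref{eq:unit}, the residue at a point of $X(k)$ lies in $k^\times\wedge\Omega^\times$. Every other point of $X(\Omega)$ is a $k$-embedding $\sigma\colon F\to\Omega$. At such a point each $v\in F^\times$ is a unit with value $\sigma(v)$, and $u$ is regular, say of order $m_\sigma\ge0$. Therefore
\begin{equation}\label{eq:boundary}
\sum_{\sigma\in\Sigma}m_\sigma\,\sigma_*(a)\equiv\delta c,
\end{equation}
where $\Sigma$ is the finite set of $\sigma$ with $m_\sigma>0$, that is, with $t=\sigma(f)(\sigma(g)-s)$.

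The set $\Sigma$ is not empty. Indeed, $u$ is non-constant because $f\notin k$, so it has a zero. This zero is not in $X(k)$, where $f(g-s)$ takes values in $k(s)\cup\{\infty\}$.

\emph{Step 2: restriction to the curves on a surface.}
Write $c=\sum_in_i\{\phi_i\}$ with $\phi_i\ne0,1,\infty$. Choose a finite extension $L\subset\Omega$ of $k(s,t)$ which contains the $\phi_i$ and the fields $\sigma(F)$, $\sigma\in\Sigma$, and over which \eqref{eq:boundary} holds. Choose a normal projective surface $Y$ with function field $L$ on which the rational maps $\phi_i\colon Y\to\PP^1$ are morphisms, and so are the maps $\pi_\sigma\colon Y\to X$ given by $\sigma\in\Sigma$. To obtain $Y$, take any projective model and normalise the closure of the joint graph of these maps.

For an irreducible curve $C\subset Y$ put $w_C=(s,t)_{\nu_C}\in k(C)^\times$. Then $w_C=1$ for all but finitely many $C$. Choose a uniformiser at $\nu_C$, and let $\rho_C\colon L^\times\to k(C)^\times$ be the homomorphism that sends it to $1$ and restricts units to $C$. We use the same letter for the induced map on $\Lambda^2$. Then
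$$\rho_C(\delta\{\phi\})=\delta\{\phi(\nu_C)\}.$$
This is clear when $\phi$ and $1-\phi$ are units. In the remaining cases one of $\rho_C(\phi)$ and $\rho_C(1-\phi)$ equals $1$, or their ratio is $-1$, and both sides vanish.

Apply $\rho_C$ to \eqref{eq:boundary} and pair the result with $w_C$. Items (b) and (c) of Proposition \ref{prop:properties} give
$$\sum_{\sigma\in\Sigma}m_\sigma\langle\rho_C\sigma_*a,w_C\rangle=c(\nu_C)(\dv w_C).$$
The right side is the value, on the zero-cycle $\dv w_C$, of the function
$$Y(k)\to\B(k),\qquad z\mapsto\sum_in_i\{\phi_i(z)\}.$$
This function does not depend on $C$. Summing over $C$ and using (S), we get
\begin{equation}\label{eq:sum}
\sum_{\sigma\in\Sigma}m_\sigma\sum_{C\subset Y}\langle\rho_C\sigma_*a,w_C\rangle=0.
\end{equation}

\emph{Step 3: computation of the inner sum.}
Fix $\sigma\in\Sigma$ and identify $F$ with $\sigma(F)$. Then $t=f(g-s)\in F(s)$. So $s$ is transcendental over $F$, and $L/F(s)$ is a finite extension, say of degree $d_\sigma$.

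If $\pi_\sigma$ contracts $C$ to a point $z$, then the units at $z$ restrict to constants on $C$. By \eqref{eq:unit} we have $\rho_Ca\equiv0$, so $C$ contributes nothing.

The other curves $C$ are the closed points of the generic fibre of $\pi_\sigma$, which is the normal projective curve over $F$ with function field $L$. For them $\rho_Ca$ is the image of $a$ under $F\subset k(C)$. By \eqref{eq:three}, $w_C=1$ unless $C$ lies above one of the points $s=0$, $g$, $\infty$. In these three cases $w_C$ equals $(fg)^e$, $g^{-e}$, $f^{-e}$ respectively, where $e$ is the ramification index. By items (a) and (f) of Proposition \ref{prop:properties}, the contribution of $C$ is $e\,[k(C):F]$ times $\langle a,fg\rangle$, $-\langle a,g\rangle$, $-\langle a,f\rangle$ respectively.

Above each of the three points, the numbers $e\,[k(C):F]$ add up to $d_\sigma$. Hence \eqref{eq:sum} reads
$$\Bigl(\sum_{\sigma\in\Sigma}m_\sigma d_\sigma\Bigr)\bigl(\langle a,fg\rangle-\langle a,f\rangle-\langle a,g\rangle\bigr)=0.$$
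The first factor is a positive integer, so the second one vanishes.
\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

\begin{proof}[The proof of Theorems \ref{th:main} and \ref{th:formula}]
\emph{Existence.} The expression $\langle f_1\wedge f_2,f_3\rangle$ is multiplicative in $f_1$ and $f_2$ by construction, and in $f_3$ by Proposition \ref{prop:mult}. It vanishes when $f_1=f_2$, and by Proposition \ref{prop:properties}(d) also when $f_2=f_3$. So there is a linear map
$$\HH_F\colon\Lambda^3F^\times\to\B(k),\qquad\HH_F(f_1\wedge f_2\wedge f_3)=-\langle f_1\wedge f_2,f_3\rangle .$$
Conditions (i), (ii), (iii) of Definition \ref{def:lrm} are items (c), (e), (b) of Proposition \ref{prop:properties}, and functoriality is item (a). For this family, Theorem \ref{th:formula} restates Lemma \ref{lem:primitive} and Definition \ref{def:pairing}.

\emph{Uniqueness.} Let $\HH'_F$ be another functorial family of lifted reciprocity maps. For finite extensions $F/k(t)$, the maps $a\mapsto(\HH_F-\HH'_F)(a\wedge t)$ satisfy the hypotheses of Lemma \ref{lem:vanish}, so they are zero. Any non-constant $g\in F$ can serve as $t$. Hence $\HH_F(a\wedge g)=\HH'_F(a\wedge g)$ for such $g$, while for constant $g$ both sides vanish.
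\end{proof}

\begin{remark}
Maps with the two properties of the norm map of \cite{Bol23} can now be obtained from the theorem. If $h$ is a lifted reciprocity map on $F_1$, then $h-\HH_{F_1}$ factors through $K_3^M(F_1)\otimes\mathbb Q$ and takes values in $\ker\delta$. Given $j\colon F_1\hookrightarrow F_2$, let $\widehat N$ be the norm in Milnor $K$-theory and put
$$N_{F_2/F_1}(h)=\HH_{F_2}+(h-\HH_{F_1})\circ\widehat N .$$
This is a lifted reciprocity map by the projection formula. The identity $N_{F_2/F_1}(h)\circ j_*=\deg j\cdot h$ and transitivity in towers follow from the corresponding properties of $\widehat N$.
\end{remark}

\end{document}
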